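\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\dt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diverg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fokker-Planck equation for Bosons and Fermions]{Gradient blow-up and eventual smoothness in kinetic Fokker-Planck equations for Bosons and Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

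\begin{abstract}
We consider the kinetic Fokker-Planck equations for Bose-Einstein and Fermi-Dirac particles on the torus, with linear or nonlinear transport. Solutions with large and rough data are shown to become smooth in finite time and to converge exponentially in every Sobolev norm, with no restriction on the regular equilibrium. With linear transport, smooth data stay smooth. With nonlinear transport this is true for small Sobolev perturbations of any regular equilibrium, but false in general: we construct smooth solutions whose gradient blows up.
\end{abstract}

\maketitle


\section{Introduction and main results}\label{secint}

In quantum kinetic theory particles move on a classical phase space, while their statistics enter through a factor $1+\kappa f$, with $\kappa=1$ for \emph{Bosons} and $\kappa=-1$ for \emph{Fermions}. The Fokker-Planck models of this kind go back to Kaniadakis and Quarati \cite{KaQu}. In the spatially homogeneous case, global existence and relaxation are known for Fermions \cite{CLR} and have been studied for Bosons in low dimensions \cite{CRS,CCLR}, whereas bosonic solutions can blow up in three dimensions \cite{To}.

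This paper concerns the regularity and the long time behavior of the \emph{spatially inhomogeneous} problem
\begin{equation}\label{model}
\partial_t f+p\cdot\nabla_x A(f)=\diverg_p j(f),\qquad f|_{t=0}=f_0,
\end{equation}
on $\T^d_x\times\R^d_p$, where $\T=\R/\mathbb Z$ and
$$
A(f)=f+\sigma\kappa f^2,\qquad j(f)=\nabla_pf+p\,\varphi(f),\qquad \varphi(f)=f(1+\kappa f).
$$
The transport is linear for $\sigma=0$ and nonlinear for $\sigma=1$. The regular \emph{steady states} are
$$
\M_\theta(p)=\frac1{\exp(|p|^2/2+\theta)-\kappa},\qquad \theta>0\ \text{ if }\kappa=1,\qquad\theta\in\R\ \text{ if }\kappa=-1 .
$$
Throughout, $\theta$ may take any of these values, and $f_\infty=\M_\theta$ is the steady state with the same mass $M>0$ as $f_0$. Following \cite{NeSp} we write
$$
f=f_\infty+\sqrt\mu\,g,\qquad \mu:=\varphi(f_\infty),
$$
so that $g$ has \emph{zero mass}, that is, $\iint g\sqrt\mu\ud x\ud p=0$. It solves
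\begin{equation}\label{nlin}
\partial_tg+a(p)\cdot\nabla_xg=Lg+Q(g),\qquad a(p)=(1+2\sigma\kappa f_\infty)\,p,
\end{equation}
where
$$
Lg=\Delta_pg-\frac{\Delta_p\sqrt\mu}{\sqrt\mu}\,g,\qquad
Q(g)=\frac{\kappa}{\sqrt\mu}\diverg_p(p\mu g^2)-\sigma\kappa\sqrt\mu\,p\cdot\nabla_x(g^2).
$$

Neumann and Sparber \cite{NeSp} proved that if $g_0$ is small in $H^k$, then \eqref{nlin} has a global solution which decays exponentially in $H^k$. They need $\theta>0$ for Fermions, and $\theta>\theta^*\approx0.451$ for Bosons with $\sigma=1$. A perturbative theory in the whole space is given in \cite{LuZh}. For large data, Arnold, Pirner and Toshpulatov \cite{APT} obtained exponential decay of $g$ in $L^2$ when $\sigma=1$ and $f_0$ lies between two steady states, \emph{assuming} that there is a global solution with $\nabla_xf$ and $\nabla_pf$ square integrable locally in time. For Fermions in the whole space, Toshpulatov \cite{Tos} constructed unique $BV$ entropy solutions when $\sigma=1$, and Hyun \cite{Hy} constructed unique weak solutions when $\sigma=0$. These works do not give smoothness for large data, and it is pointed out in \cite{Tos} that one does not know whether to expect hypoelliptic regularization if $\sigma=1$.

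We shall determine what remains of the theorem of \cite{NeSp} when both the smallness and the conditions on $\theta$ are dropped. Call $f_0\not\equiv0$ \emph{admissible} if $e^{|p|^2/4}f_0\in L^2$ and $0\le f_0(x,p)\le\bar f_0(p)$ for a bounded, integrable, radially nonincreasing function $\bar f_0$. For Fermions we require $\bar f_0\le1$, and for Bosons we require that, for some $\theta_0>0$,
\begin{equation}\label{adm}
\int_{|p|<r}\bar f_0\ud p\le\int_{|p|<r}\M_{\theta_0}\ud p,\qquad\forall\,r>0 .
\end{equation}
Condition \eqref{adm} is automatic if $d\le2$. Indeed, there is a fixed small ball on which $\M_{\theta_0}\ge\sup\bar f_0$ for all small $\theta_0$, and the integral of $\M_{\theta_0}$ over it diverges as $\theta_0\to0$.

Let $\lambda_*$ be the supremum of all $\lambda$ such that the zero mass solutions of the linearized equation, that is \eqref{nlin} without $Q$, satisfy $\|g(t)\|_{L^2}\le C_\lambda e^{-\lambda t}\|g(0)\|_{L^2}$. We shall see that $\lambda_*>0$ for every $\theta$. Our first result says that the conclusion of \cite{NeSp} holds for all admissible data after a finite time.

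\begin{theorem}\label{th1}
Let $d\ge1$, $\kappa=\pm1$, $\sigma\in\{0,1\}$, and let $f_0$ be admissible. Then \eqref{model} has a unique global entropy solution $f$, in the sense of Definition \ref{def}. There is a time $T_0<\infty$ such that $f\in C^\infty([T_0,\infty)\times\T^d\times\R^d)$, and for all $k\in\N$ and $\tau<\lambda_*$,
\begin{equation}\label{decay}
\big\|\mu^{-1/2}(f(t)-f_\infty)\big\|_{H^k}\le Ce^{-\tau t},\qquad t\ge T_0,
\end{equation}
with $C=C(f_0,k,\tau)$.
\end{theorem}

In two situations no waiting time is needed.

\begin{theorem}\label{th2}
Let $k>d+1$ be an integer and let $0\le f_0=f_\infty+\sqrt\mu\,g_0$, where $g_0\in H^k$ has zero mass and $f_0\le1$ if $\kappa=-1$. There is $\eps_0=\eps_0(d,k,\theta)>0$ such that, if either
\begin{itemize}
\item[(i)] $\norm{g_0}_{H^k}\le\eps_0$, or
\item[(ii)] $\sigma=0$ and $f_0$ is admissible,
\end{itemize}
then \eqref{nlin} has a unique solution $g\in C([0,\infty);H^k)$. It satisfies $f\ge0$, and \eqref{decay} holds for this $k$, some $\tau>0$ and all $t\ge0$.
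\end{theorem}

For nonlinear transport the waiting time cannot be removed, even for smooth data which are uniformly close to equilibrium.

\begin{theorem}\label{th3}
Let $\sigma=1$, $\kappa=\pm1$, $d\ge1$, and let $f_\infty$ be any regular steady state. For all $\alpha\in(0,1/3)$ and $\eps>0$ there is an admissible $f_0$, with the same mass as $f_\infty$ and
$$
f_0-f_\infty\in C_c^\infty(\T^d\times\{|p|<2\}),\qquad\norm{f_0-f_\infty}_{C^\alpha}\le\eps,
$$
whose solution is smooth on some interval $[0,T)$, $T<\eps$, and satisfies
$$
\lim_{t\uparrow T}\,(T-t)\,\partial_{x_1}f(t,X(t),e_1)=-\frac\kappa2
$$
along a straight line $X(t)$, where $e_1=(1,0,\dots,0)$.
\end{theorem}

Sections \ref{seclin} and \ref{secent} treat solutions near equilibrium and entropy solutions, respectively. The proofs of Theorems \ref{th1} and \ref{th2} are completed in Section \ref{secproof}, and Theorem \ref{th3} is proved in Section \ref{secblow}.

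\begin{remark}\mbox{}
\begin{itemize}
\item For $\sigma=1$ the conditions on $\theta$ in \cite{NeSp} make $\nabla_pa$ positive definite. Our decay estimate only uses $a\not\equiv0$, and the regularization only uses that $a$ degenerates to finite order.
\item The singularity of Theorem \ref{th3} is not a condensation. The solution stays bounded, and the singularity also occurs for Fermions. We do not claim that the exponent $1/3$ is optimal.
\item For Bosons in $d\ge3$ some restriction on $f_0$ is necessary, by \cite{To} and because the masses of the $\M_\theta$ are bounded. Data which violate \eqref{adm} are not treated here. The time $T_0$ comes from a compactness argument and is not explicit.
\item The theorem of \cite{NeSp} is stated for $k>1+d/2$. In Theorem \ref{th2} we take $k>d+1$, which is what the embedding $H^k\subset W^{1,\infty}$ requires on a phase space of dimension $2d$. Theorem \ref{th1} needs no derivatives of $f_0$.
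\end{itemize}
\end{remark}

\begin{corollary}
For Fermions in any dimension and for Bosons in dimension $d\le2$, the smallness assumption in Theorem \ref{th2}(i) can be omitted if and only if $\sigma=0$.
\end{corollary}

\begin{proof}
If $g_0\in H^k$, then $f_0\le Ce^{-|p|^2/4}$, so $f_0$ is admissible. Now apply Theorem \ref{th2}(ii) if $\sigma=0$ and Theorem \ref{th3} if $\sigma=1$.
\end{proof}

\section{Study of the equation near equilibrium}\label{seclin}

We write $\norm{\,\cdot\,}$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2$, and $\jp=(1+|p|^2)^{1/2}$. Generic positive constants are denoted by $c$ and $C$. Let
$$
\norm g_\Lambda^2=\norm{\nabla_pg}^2+\norm{\jp g}^2,\qquad \norm g_{\Lambda^k}^2=\sum_{|\alpha|\le k}\norm{\partial_{x,p}^\alpha g}_\Lambda^2 .
$$
Let $\Pi$ be the orthogonal projection of $L^2(\R^d_p)$ onto the span of $\sqrt\mu$, and $g^\perp=g-\Pi g$. From $\nabla_p\mu=-(1+2\kappa f_\infty)\,p\,\mu$ we get
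$$
L=\Delta_p-W(p),\qquad Q(g)=B_1(p)\cdot\nabla_{x,p}(g^2)+B_0(p)g^2,
$$
where $W-|p|^2/4+d/2$, $a-p$, $B_0$ and $B_1$ are Schwartz functions. The coercivity estimate of \cite{NeSp} extends to all $\theta$ with our choice of $\Lambda$.

\begin{lemma}\label{coerc}
The form $D(g):=-\langle Lg,g\rangle=\iint\mu\,|\nabla_p(g/\sqrt\mu)|^2$ satisfies
$$
D(g)\ge c\norm g_\Lambda^2-C\norm g^2,\qquad D(g)\ge c\,\|g^\perp\|_\Lambda^2 .
$$
\end{lemma}

\begin{proof}
The first bound follows from $W\ge|p|^2/4-C$. Since $\mu e^{|p|^2/2}$ is bounded above and away from zero, the Gaussian Poincar\'e inequality gives $D(g)\ge c\|g^\perp\|^2$. Combine this with the first bound for $D(g^\perp)=D(g)$.
\end{proof}

Next we record the local theory, in which no sign or mass condition is imposed.

\begin{lemma}\label{local}
Let $k\ge d+2$. For $g_0\in H^k$, equation \eqref{nlin} has a unique maximal solution $g\in C([0,T);H^k)$. It depends continuously on $g_0$, belongs to $L^2_{\rm loc}([0,T);\Lambda^k)$, and is unbounded in $H^k$ if $T<\infty$. Moreover
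\begin{equation}\label{tame}
\dt\norm g_{H^k}^2+c\norm g^2_{\Lambda^k}\le C_k\big(1+\norm g_{W^{1,\infty}}\big)\norm g_{H^k}^2 .
\end{equation}
If $\sigma=0$, then $\norm g_{W^{1,\infty}}$ can be replaced by $\norm g_{L^\infty}^2$.
\end{lemma}

\begin{proof}
Apply $\partial^\alpha_{x,p}$, $|\alpha|\le k$, to \eqref{nlin} and multiply by $\partial^\alpha g$. The transport operator is skew-symmetric, and $L$ is handled by Lemma \ref{coerc}. The derivatives of $a$ are bounded and those of $W$ are $O(\jp)$, so the commutators contribute at most $C\norm g_{H^k}\norm g_{\Lambda^k}$. Moser's product and commutator inequalities, and an integration by parts in the term $gB_1\cdot\nabla\partial^\alpha g$, give
\begin{equation}\label{qest}
|\langle\partial^\alpha Q(g),\partial^\alpha g\rangle|\le C\norm g_{W^{1,\infty}}\norm g_{H^k}^2,\qquad\norm{Q(g)}_{H^{k-1}}\le C\norm g_{L^\infty}\norm g_{H^k}.
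\end{equation}
This proves \eqref{tame}. If $\sigma=0$, then $Q$ contains only derivatives in $p$, and an integration by parts bounds the scalar product by $C\norm g_{L^\infty}\norm g_{H^k}\norm g_{\Lambda^k}$.

In the same way, the difference of two solutions grows in $L^2$ at a rate controlled by their $W^{1,\infty}$ norms. The remaining assertions follow from these estimates by the standard energy method for symmetric hyperbolic equations, see \cite[Chapter 2]{Ma}.
\end{proof}

The bound $f\ge0$, and for Fermions the bound $f\le1$, are preserved by the maximum principle. To obtain decay we replace the mixed derivative term of \cite{NeSp} by a corrector of the type used in \cite{He,DMS}, and for this model in \cite{APT}.

\begin{proposition}\label{small}
We have $\lambda_*>0$, and Theorem \ref{th2} holds in case {\rm(i)}. If $g_0$ has zero mass, is small in $H^{d+2}$ and belongs to every $H^k$, then $\norm{g(t)}_{H^k}\le Ce^{-\tau t}$ for all $k$ and all $\tau<\lambda_*$.
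\end{proposition}

\begin{proof}
We begin with a zero mass solution of the linearized equation. Put $\varrho=\int g\sqrt\mu\ud p$ and $J=\int ag\sqrt\mu\ud p$. Since $a$ is a radial multiple of $p$, we have $\norm J\le C\|g^\perp\|$ and
$$
\partial_t\varrho+\diverg_xJ=0,\qquad
\partial_tJ+c_0\nabla_x\varrho=-\diverg_x\!\int a\otimes a\,\sqrt\mu\,g^\perp\ud p+\int L(a\sqrt\mu)\,g^\perp\ud p,
$$
where $c_0=\int a_1^2\mu\ud p\big/\int\mu\ud p>0$. Hence $I[g]=\langle J,\nabla_x(-\Delta_x)^{-1}\varrho\rangle$ satisfies
$$
\dt I\le-c_0\norm\varrho^2+C\|g^\perp\|\big(\norm\varrho+\|g^\perp\|\big).
$$
By Lemma \ref{coerc}, for small $\delta_0$ the functional $\mathcal F_0[g]=\norm g^2+\delta_0I[g]$ is equivalent to $\norm g^2$, and $\dt\mathcal F_0\le-c\norm g_\Lambda^2$. Thus $\lambda_*>0$. The same inequality applies to each $\partial_x^\alpha g$.

Let $X_i$ be the sum of $\|\partial_x^\alpha\partial_p^\beta g\|^2$ over $|\beta|=i$ and $|\alpha|\le k-i$. Let $Y_i$ be the same sum with $\Lambda$-norms. For $i\ge1$ we have $X_i\le CY_{i-1}$, and the commutators with $a\cdot\nabla_x$ and $W$ contain fewer than $i$ derivatives of $g$ in $p$. Therefore $\dt X_i\le-cY_i+C\sum_{l<i}Y_l$. For small $\delta$, the functional
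$$
\mathcal F_k=\sum_{|\alpha|\le k}\mathcal F_0[\partial_x^\alpha g]+\sum_{i=1}^k\delta^iX_i
$$
is then equivalent to $\norm g_{H^k}^2$, and $\dt\mathcal F_k\le-c_k\mathcal F_k$.

Now we restore $Q$. The form $I$ gains one derivative in $x$, so $Q$ contributes at most $C\norm{Q(g)}_{H^{k-1}}\norm g_{H^k}$ to $\dt I[\partial_x^\alpha g]$. By \eqref{qest},
\begin{equation}\label{mainest}
\dt\mathcal F_k\le\big(-c_k+C_k\norm g_{W^{1,\infty}}\big)\mathcal F_k .
\end{equation}
As $\norm g_{W^{1,\infty}}\le C\mathcal F_k^{1/2}$, Theorem \ref{th2}(i) follows from Lemma \ref{local} by a continuity argument, in which the sign of $f$ plays no role.

In the last assertion $\norm g_{W^{1,\infty}}$ is thus integrable in time, so all $H^k$ norms are bounded by \eqref{mainest}. Since $\norm{Q(g)}\le C\norm g_{W^{1,\infty}}\norm g$, Duhamel's formula and Gronwall's lemma give $\norm{g(t)}\le Ce^{-\lambda t}$ for each $\lambda<\lambda_*$. We conclude by interpolation.
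\end{proof}

\section{Study of entropy solutions}\label{secent}

We use the kinetic formulation of \cite{LPT,ChPe}. For a function $\Phi(t,x,p,v)$ we abbreviate $\Phi(t,x,p,f(t,x,p))$ by $\Phi(f)$.

\begin{definition}\label{def}
An \emph{entropy solution} is a function $f$ such that $0\le f\le K/\jp$ for some $K$ and all $t>0$, $f\le1$ if $\kappa=-1$, and $g\in L^\infty(0,T;L^2)\cap L^2(0,T;\Lambda)$ for all $T$. Moreover there must be a Radon measure $m\ge0$ on $[0,\infty)\times\T^d\times\R^d\times[0,K]$ such that
\begin{multline}\label{kin}
\iiint\Big[\int_0^f\big(\partial_t+A'(v)\,p\cdot\nabla_x\big)\Phi\ud v-\nabla_p\big(\Phi(f)\big)\cdot j(f)\Big]\ud t\ud x\ud p\\
+\iint\!\int_0^{f_0}\Phi|_{t=0}\ud v\ud x\ud p=\int\partial_v\Phi\ud m
\end{multline}
for all $\Phi\in C^1$ which vanish for large $t+|p|$.
\end{definition}

Taking $\Phi$ independent of $v$, we see that $f$ is a weak solution and conserves mass. Classical solutions satisfy \eqref{kin} with $m=0$. We let $\mathcal T$ consist of $t=0$ and of the Lebesgue points of $t\mapsto g(t)\in L^2$.

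We shall compare $f$ with smooth solutions $F=f_\infty+\sqrt\mu\,G$, always with the notation
$$
h=f-F=\sqrt\mu\,w,\qquad y=(t,x),\qquad V(y,p,v)=\big(1,\,A'(F(y,p)+v)\,p\big)\in\R^{1+d}.
$$
Use $\Phi(y,p,v-F)$ as a test function in \eqref{kin}, and subtract the same identity for $F$. Since $V\cdot\nabla_yF=\diverg_pj(F)+2\sigma\kappa v\,p\cdot\nabla_xF$, the result is
\begin{multline}\label{rel}
\iint\Big[\int_0^h\big(V\cdot\nabla_y\Phi-2\sigma\kappa v\,(p\cdot\nabla_xF)\,\partial_v\Phi\big)\ud v-\nabla_p\big(\Phi(h)\big)\cdot\big(j(f)-j(F)\big)\Big]\ud y\ud p\\
=\int(\partial_v\Phi)(y,p,v-F)\ud m,
\end{multline}
for $\Phi$ supported in the open time interval on which $F$ is defined. We also note that
$$
j(f)-j(F)=\mu\nabla_p(h/\mu)+\kappa\,p\,(f+F-2f_\infty)\,h .
$$
Hence, whenever $\jp(|f|+|F|)$ is bounded, Lemma \ref{coerc} gives
\begin{equation}\label{mono}
\iint\nabla_p(h/\mu)\cdot\big(j(f)-j(F)\big)\ud x\ud p\ge\tfrac12D(w)-C\norm w^2\ge c\norm w_\Lambda^2-C\norm w^2 .
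\end{equation}
This leads to a relative entropy estimate in the manner of Dafermos and DiPerna, see \cite{Da}.

\begin{lemma}\label{stab}
Let $f$ be an entropy solution and let $s<t$ belong to $\mathcal T$. If $G\in C([s,t];H^{d+2})$ solves \eqref{nlin}, then
\begin{equation}\label{stabest}
\norm{w(t)}^2+c\int_s^t\norm w_\Lambda^2+\int_{\{s<t'<t\}}\frac{{\rm d}m}{\mu}\le\norm{w(s)}^2+C\int_s^t\norm w^2,
\end{equation}
where $C$ depends on $f$ and $G$ only through $K$ and $\sup\norm G_{H^{d+2}}$. In particular, $g(s)=G(s)$ implies $g=G$ on $[s,t]$. Furthermore
\begin{equation}\label{unif}
\sup_{s\in\mathcal T}\Big(\norm{g(s)}^2+\int_s^{s+1}\norm g_\Lambda^2\Big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{local} we may approximate $G$ by smooth solutions. In \eqref{rel} take $\Phi=v/\mu$, multiplied by cut-offs in $t$ and $p$. If $s=0$, we keep the initial term of \eqref{kin}. The cut-off in $p$ can be removed because $w\in L^2(s,t;\Lambda)$, and the one in time tends to the indicator function of $(s,t)$. As $p\cdot\nabla_xF$ is bounded, \eqref{mono} yields \eqref{stabest}.

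Next take $G=0$. Since $f$ is bounded, $\norm g^2\le R^{-2}\norm g_\Lambda^2+C_R$ for all $R$. Thus \eqref{stabest} gives $\dt\norm g^2+c\norm g_\Lambda^2\le C$ in integrated form, and \eqref{unif} follows.
\end{proof}

Existence and uniqueness follow classical lines, see \cite{Kr,ChPe} and, for Fermions, \cite{Tos}. The comparison of cumulated masses for Bosons is taken from \cite{CCLR}.

\begin{lemma}\label{exist}
Every admissible $f_0$ has exactly one entropy solution.
\end{lemma}

\begin{proof}
Choose smooth data $0\le f_0^R\le\bar f_0^R\le\bar f_0$, compactly supported in $\{|p|<R\}$, with $\bar f_0^R(p)$ radially nonincreasing and $f_0^R/\sqrt\mu\to f_0/\sqrt\mu$ in $L^2$. Add $R^{-1}\Delta_xf$ to the right hand side of \eqref{model} and impose $f=0$ on $|p|=R$. This uniformly parabolic problem has smooth solutions $f^R$ and $\bar f^R$ as long as they stay bounded, and $0\le f^R\le\bar f^R$ by comparison.

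The function $\bar f^R$ is radial and independent of $x$. It is nonincreasing in $r=|p|$, by the maximum principle for $\partial_r\bar f^R$. Its mass does not increase, so $\bar f^R\le C|p|^{-d}$. For Fermions, $\bar f^R\le1$. For Bosons, $Z(t,r)=\int_{|p|<r}(\bar f^R-\M_{\theta_0})\ud p$ solves
$$
\partial_tZ=\partial_r^2Z+\Big(r(1+\bar f^R+\M_{\theta_0})-\frac{d-1}r\Big)\partial_rZ .
$$
By \eqref{adm}, $Z\le0$ for $t=0$, for $r=0$ and for $r=R$. Hence $Z\le0$ everywhere, and letting $r\to0$ gives $\bar f^R(t,0)\le\M_{\theta_0}(0)$. In both cases the solutions are global, and $f^R\le K/\jp$ uniformly in $t$ and $R$.

Multiply the equation by $f^R/\mu$ and use \eqref{mono} with $F=0$. This bounds $f^R/\sqrt\mu$ in $L^\infty(0,T;L^2)\cap L^2(0,T;\Lambda)$, and $R^{-1/2}\nabla_xf^R$ in $L^2$. Translations in $x$ are controlled by the $L^1$ contraction property, and $\partial_tf^R$ is locally bounded in a negative Sobolev space. So a subsequence converges in $L^2_{\rm loc}$ to some $f$. Multiplying the equation by $\Phi(f^R)$ and passing to the limit, we obtain \eqref{kin}, where $m$ is a weak limit of
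$$
\delta(v-f^R)\big(|\nabla_p(f^R-f)|^2+R^{-1}|\nabla_xf^R|^2\big).
$$

For uniqueness, let $\tilde f$ be a second solution and double the variable $y$. Take $\Phi=S(v-\tilde f(y',p))\,\psi(y,y',p)$, where $\psi\ge0$ is a test function and $S$ is a smooth, odd, nondecreasing approximation of the sign. The left hand side of \eqref{kin} is nonnegative for this $\Phi$, as one sees by mollifying $\tilde f$ in $p$. Add the symmetric inequality. The terms containing $S'$ combine to
$$
-\psi\,S'(f-\tilde f)\,\nabla_p(f-\tilde f)\cdot\big(j(f)-j(\tilde f)\big)\le C\psi\,S'(f-\tilde f)\,|f-\tilde f|^2,
$$
and the right hand side tends to zero as $S$ tends to the sign. Concentrating $\psi$ on $y=y'$ and removing the cut-off in $p$, we find that $\|f(t)-\tilde f(t)\|_{L^1}$ is essentially nonincreasing. Finally, both solutions tend to $f_0$ in $L^1$ as $t\to0$ outside a null set, by Lemma \ref{stab} with $G(0)$ smooth and close to $g_0$ in $L^2$.
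\end{proof}

\section{Regularization and proof of Theorems \ref{th1} and \ref{th2}}\label{secproof}

The idea is that an entropy solution which is close to a smooth solution is, shortly afterwards, much closer to another smooth solution. Iterating this gives smoothness in finite time. The scheme is related in spirit to Savin's theorem on small perturbation solutions \cite{Sa}. The gain at each step comes from velocity averaging \cite{LPT}, applied to the \emph{difference} of the two solutions. We first check the nondegeneracy that this requires.

\begin{lemma}\label{nondeg}
Given $K'>0$, there are $N\ge1$, $k_0\ge d+3$, $\eps_1\in(0,1]$ and $C$ with the following property. If $\norm{G(t)}_{H^{k_0}}\le\eps_1$, $R\ge1$, $|p_0|\le R$ and $|v|\le K'/\langle p_0\rangle$, then for all $x$, all $\delta>0$ and all unit vectors $\zeta\in\R^{1+d}$,
$$
\big|\{p:\ |p-p_0|<1,\ |V(t,x,p,v)\cdot\zeta|\le\delta\}\big|\le C(R\delta)^{1/N}.
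$$
\end{lemma}

\begin{proof}
Write $\zeta=(\zeta_0,\xi)$. We may assume that $R\delta$ is small. Since $|V|\le CR$, the set is empty unless $|\xi|\ge c/R$. It is then contained in a set on which $P(p)=A'(F+v)\,p\cdot e$, with $e=\xi/|\xi|$, differs from a constant by at most $CR\delta$.

First let $G=0$. For large $|p_0|$ we have $|\nabla P|\ge1/2$ on the ball. In any case $P$ is real analytic, odd and not identically zero, so at each point some derivative of positive order does not vanish. By compactness in $(p,v,e)$, there are $N$ and $c$ such that $\max_{1\le|\beta|\le N}|\partial^\beta P|\ge c$ on the ball, uniformly in the parameters. This persists for $G\ne0$, with $c/2$, if $k_0=N+d+2$ and $\eps_1$ is small.

The derivatives of $P$ of orders $1,\dots,N+1$ are uniformly bounded. So the ball is covered by boundedly many smaller balls, on each of which a directional derivative of $P$ of some order $i\in[1,N]$ is bounded away from zero. On lines in that direction we use the classical sublevel estimate, see \cite{CCW}: if $|u^{(i)}|\ge c$ on an interval, then $|\{|u|\le\delta'\}|\le C_i(\delta'/c)^{1/i}$ there. Fubini's theorem finishes the proof.
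\end{proof}

Fix an entropy solution $f$. Choose $K'$ such that $|h|\le K'/\langle p_0\rangle$ for $|p-p_0|\le1$ whenever $\norm G_{H^{d+2}}\le1$, and take $k_0$ and $\eps_1$ from the lemma. Let $\omega_\ell(y)$ and $\psi_\ell(p)$ be standard mollifiers supported in balls of radius $\ell$, and let $J_\ell$ be the convolution with their product.

\begin{proposition}\label{aver}
There are $\gamma\in(0,1]$ and $C$ such that the following holds. Let $s\in\mathcal T$, let $G$ solve \eqref{nlin} on $[s,s+1]$ with $\norm G_{H^{k_0}}\le\eps_1$, and let $\norm{w(s)}\le\eps$ for some $\eps>0$. Then for $0<\ell\le1/C$ and $I_\ell=(s+\sqrt\ell,\,s+1-\sqrt\ell)$,
$$
\norm{w-J_\ell w}_{L^2(I_\ell\times\T^d\times\R^d)}\le C\ell^\gamma\,\tilde\eps,\qquad\tilde\eps:=\eps(1+|\log\eps|).
$$
\end{proposition}

What matters is that the bound is linear in $\eps$ up to a logarithm, although $h$ need not be small in $L^\infty$.

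\begin{proof}
By Lemma \ref{stab} and Gronwall's lemma, on the time interval $(s,s+1)$ we have
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_t\norm w^2+\int\norm w_\Lambda^2\ud t+\int\frac{{\rm d}m}\mu\le C\eps^2 .
\end{equation}
Thus mollification in $p$ changes $w$ by $O(\ell\eps)$. Put $\nu=\omega_\ell-\omega_{\ell/2}$. By summation over dyadic scales, it suffices to prove the stated bound for $\nu*_yw$.

We use parameters $R$, $\delta$ defined by $\ell=R^{-b_2}$ and $\delta=R^{-b_1}$. The exponent $b_1$ is chosen first, then $b_2$, and $\gamma=1/b_2$. By $R^C$ we denote a constant times a power of $R$ which may depend on $b_1$ but not on $b_2$. By \eqref{energy}, replacing $w$ by $\psi_{1/R}*_pw$ and discarding $|p|>R$ costs $O(\eps/R)$. It is therefore enough to show, for each $|p_0|\le R$, that
\begin{equation}\label{goal}
Z(y):=(\nu*_y\psi_{1/R}*_pw)(y,p_0)\quad\text{satisfies}\quad\norm Z_{L^2(I_\ell\times\T^d)}\le CR^{-d-1}\tilde\eps .
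\end{equation}
Let $B$ be the ball of radius $1/R$ about $p_0$, on which $\mu$ is comparable to $\mu(p_0)$. Write $\psi(p)=\psi_{1/R}(p_0-p)$ and
$$
\chi(y,p,v)=\mu^{-1/2}\big(\mathbf 1_{0<v<h}-\mathbf 1_{h<v<0}\big),\qquad\text{so that}\qquad w=\int\chi\ud v .
$$

\emph{Step 1: splitting of the kernel.} Let $S=\ell/\delta$ and $n=d+1$. For a constant vector $V$ with $|V|\le CR$ we have $\nu=\nu_V+V\cdot\nabla P_V$, where
$$
\nu_V(z)=\frac1S\int_0^S\nu(z-tV)\ud t,\qquad P_V(z)=\int_0^S\Big(1-\frac tS\Big)\nu(z-tV)\ud t .
$$
Both kernels are supported in $|z|\le r:=CRS$, and $r<\sqrt\ell$ if $b_2$ is large and $\ell$ is small. Directly from the definition,
\begin{equation}\label{kernel}
|P_V|+|\nabla_VP_V|+\ell\,|\nabla_zP_V|\le R^C\ell\;r^{-n}\mathbf 1_{|z|\le r}.
\end{equation}
Partition $I_\ell\times\T^d$ into boxes $\mathcal Q$ with sides comparable to $r$. Pick $y_{\mathcal Q}\in\mathcal Q$ and put $V_{\mathcal Q}(p,v)=V(y_{\mathcal Q},p,v)$. For $y\in\mathcal Q$ we split $Z=Z_1+Z_2$, with
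\begin{align*}
Z_1(y)&=\iiint\psi(p)\,\nu_{V_{\mathcal Q}}(y-y')\,\chi(y',p,v)\ud y'\ud p\ud v,\\
Z_2(y)&=\iiint\psi(p)\,V_{\mathcal Q}\cdot(\nabla P_{V_{\mathcal Q}})(y-y')\,\chi(y',p,v)\ud y'\ud p\ud v .
\end{align*}

\emph{Step 2: estimate of $Z_1$.} Since $\nu$ has mean zero, $|\hat\nu(\zeta)|\le C\min(1,\ell|\zeta|)$. Hence
$$
|\hat\nu_V(\zeta)|\le|\hat\nu(\zeta)|\min\Big(1,\frac2{S|V\cdot\zeta|}\Big)\le C\min\Big(1,\frac{\delta|\zeta|}{|V\cdot\zeta|}\Big).
$$
Only $|v|\le K'/\langle p_0\rangle$ contributes to $Z_1$. For these $v$ we apply Lemma \ref{nondeg} to the set where $|V_{\mathcal Q}\cdot\zeta|\le\sqrt\delta\,|\zeta|$, and obtain
$$
\sup_\zeta\int\psi^2\,|\hat\nu_{V_{\mathcal Q}}(\zeta)|^2\ud p\le CR^{2d}(R\sqrt\delta)^{1/N}.
$$
On $\mathcal Q$, the function $Z_1$ depends only on the restriction of $\chi$ to the $r$-neighborhood of $\mathcal Q$, and these neighborhoods have bounded overlap. We apply Plancherel's theorem in $y$ to this restriction, then the Cauchy-Schwarz inequality in $p$, sum over $\mathcal Q$, and use Minkowski's inequality in $v$. This gives
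$$
\norm{Z_1}_{L^2}\le CR^d(R\sqrt\delta)^{1/(2N)}\int_{|v|\le K'}\norm{\chi(\cdot,\cdot,v)}_{L^2((s,s+1)\times\T^d\times B)}\ud v .
$$
Since $|\chi|\le\min(|w|/|v|,\mu^{-1/2})$, the integrand is at most $C\min(\eps/|v|,e^{R^2})$, and the integral is at most $CR^2\tilde\eps$. We can thus fix $b_1$ so large that $\norm{Z_1}_{L^2}\le CR^{-d-1}\tilde\eps$.

\emph{Step 3: estimate of $Z_2$.} For fixed $y\in\mathcal Q$ let
$$
\Phi(y',p,v)=\psi(p)\,\mu^{-1/2}P_{V_{\mathcal Q}(p,v)}(y-y'),
$$
so that $Z_2(y)=-\iint\int_0^hV_{\mathcal Q}\cdot\nabla_{y'}\Phi\ud v\ud y'\ud p$. As $|p|\,|\nabla_yF|$ is bounded, we have $|V-V_{\mathcal Q}|\le Cr\le R^C\ell$ on the support of $\Phi$. We replace $V_{\mathcal Q}$ by $V$ and then use \eqref{rel}. Note that $|j(f)-j(F)|\le|\nabla_ph|+C|p||h|$ and that $|p||h|$ is bounded. With \eqref{kernel} we obtain $|Z_2|\le R^C\ell\,(Z_3+Z_4)$, where
\begin{align*}
Z_3(y)&=r^{-n}\int_{\{|y-y'|\le r,\ p\in B\}}\mu^{-1/2}\big(|h|+|\nabla_ph|\big)\ud y'\ud p,\\
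Z_4(y)&=r^{-n}\int_{\{|y-y'|\le r,\ p\in B\}}\mu^{-1/2}\big(|\nabla_ph|^2\ud y'\ud p+{\rm d}m\big).
\end{align*}
By \eqref{energy}, $\norm{Z_3}_{L^2}\le C\eps$ and $\norm{Z_4}_{L^1}\le C\mu(p_0)^{1/2}\eps^2$. On the other hand $|Z|\le C\mu(p_0)^{-1/2}$, because $h$ is bounded. Multiplying $Z=Z_1+Z_2$ by $Z$ and integrating, we get
$$
\norm Z_{L^2}^2\le\norm Z_{L^2}\big(CR^{-d-1}\tilde\eps+R^C\ell\,\eps\big)+R^C\ell\,\eps^2 .
$$
For large $b_2$ we have $R^C\ell\le CR^{-2d-2}$, and \eqref{goal} follows.
\end{proof}

We can now carry out the iteration.

\begin{proposition}\label{epsreg}
For every $\eps_2\in(0,\eps_1)$ there is $\eps_*>0$ with the following property. If $\norm{g(t_0)}\le\eps_*$ for some $t_0\in\mathcal T$, then for all $t\in\mathcal T\cap(t_0+1,t_0+2)$ the function $g(t)$ belongs to every $H^k$, and $\norm{g(t)}_{H^{k_0}}\le\eps_2$.
\end{proposition}

\begin{proof}
Put $\delta_n=2^{-n^2}$ and $\ell_n=2^{-3n/\gamma}$, and let $\eps_*=\delta_{n_0}$ for a large $n_0$. For $n\ge n_0$ we construct increasing times $s_n\in\mathcal T\cap[t_0,t_0+1]$ and solutions $G_n$ of \eqref{nlin} on $[s_n,t_0+2]$ such that $w_n=g-G_n$ satisfies $\norm{w_n(s_n)}\le\delta_n$, and
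\begin{equation}\label{induct}
\norm{G_n(t)}_{H^k}\le C_ke^{C_k(t-t_0)}\sum_{n_0\le i<n}\ell_i^{-k}\delta_i,\qquad\forall\,k\ge k_0 .
\end{equation}
The series converges for every $k$. We take $n_0$ so large that the right hand side is below $\eps_2$ for $k=k_0$, all $n$ and $t\le t_0+2$.

We start from $s_{n_0}=t_0$ and $G_{n_0}=0$. Suppose that $G_n$ is given. Since $\sqrt{\ell_n}\le2^{-n}$, Proposition \ref{aver} provides a time $s_{n+1}\in\mathcal T\cap(s_n+2^{-n},s_n+2^{1-n})$ with
$$
\norm{(w_n-J_{\ell_n}w_n)(s_{n+1})}\le C\,2^{n/2}\,2^{-3n}n^2\delta_n\le2^{-2n-1}\delta_n=\delta_{n+1},
$$
if $n_0$ is large. Let $G_{n+1}$ be the solution with
$$
G_{n+1}(s_{n+1})=G_n(s_{n+1})+(J_{\ell_n}w_n)(s_{n+1}).
$$
Then $\norm{w_{n+1}(s_{n+1})}\le\delta_{n+1}$. By \eqref{energy}, the added term has $H^k$ norm at most $C_k\ell_n^{-k}\delta_n$. Hence \eqref{tame} gives \eqref{induct} for $G_{n+1}$ as long as $\norm{G_{n+1}}_{H^{k_0}}\le\eps_1$. Since $\eps_2<\eps_1$, this is the case up to time $t_0+2$. The increments of $s_n$ sum to less than $1$, so the induction is complete.

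For $t\in\mathcal T\cap(t_0+1,t_0+2)$, Lemma \ref{stab} yields $\norm{g(t)-G_n(t)}\le C\delta_n\to0$. Thus $g(t)$ inherits the bounds \eqref{induct}.
\end{proof}

It remains to show that every solution eventually comes close to equilibrium in $L^2$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $f$ be the solution from Lemma \ref{exist}, and let $t_n\to\infty$ in $\mathcal T$. By \eqref{unif} and Proposition \ref{aver} with $G=0$, the functions $g(t_n+\cdot)$ are uniformly approximated by their mollifications in $L^2((0,1)\times\T^d\times\R^d)$, and they have uniformly small tails in $p$. So a subsequence converges strongly in this space, and weakly in $L^2(0,1;\Lambda)$, to some $g^*$. We claim that $f^*=f_\infty+\sqrt\mu\,g^*$ equals $f_\infty$.

Let $\Theta(p,v)=\log\frac v{1+\kappa v}+\frac{|p|^2}2$, and let $S$ be smooth with $S'\ge0$ compactly supported. Then $S(\Theta)$ extends smoothly, by constants, across the zeros of $\varphi$. This truncation of the entropy is also used in \cite{Hy}. Taking $\Phi=S(\Theta)$ in \eqref{kin}, with cut-offs in $t$ and $p$, we find
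$$
\int_0^\infty\!\!\iint S'(\Theta(f))\,\frac{|j(f)|^2}{\varphi(f)}\ud x\ud p\ud t\le2M\norm S_{L^\infty}.
$$
As $\varphi(f)$ is bounded, $S'(\Theta(f))^{1/2}j(f)$ tends to zero in $L^2$ on the intervals $(t_n,t_n+1)$. Along a subsequence the first factor converges boundedly almost everywhere and the second converges weakly. Since $S$ is arbitrary, $j(f^*)=0$ where $\varphi(f^*)>0$. This also holds where $\varphi(f^*)=0$, because $\nabla_pf^*=0$ almost everywhere on a level set.

Integrating $j(f^*)=0$ along rays and using $f^*\le K/\jp$, we get $f^*=\M_{\vartheta(t,x)}$, where we allow $\M_\infty=0$. Moreover $\partial_tf^*+p\cdot\nabla_xA(f^*)=0$. The first term is even in $p$ and the second is odd, so both vanish. Testing the second with $p\,\phi(|p|)$ gives
$$
\nabla_x\int|p|^2\phi(|p|)\,A(f^*)\ud p=0 .
$$
Choose $\phi\ge0$, $\phi\not\equiv0$, supported in $\{|p|>2K\}$, where $f^*<1/2$. Since $A$ is strictly increasing on $[0,1/2]$ and the $\M_\vartheta$ are strictly ordered, $\vartheta$ is constant. Conservation of mass gives $\vartheta=\theta$, which proves the claim.

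Consequently $\inf_{t\in\mathcal T}\norm{g(t)}=0$. By Proposition \ref{epsreg} there is $T_0\in\mathcal T$ such that $g(T_0)$ satisfies the hypotheses of the last part of Proposition \ref{small}. The solution issued from $g(T_0)$ is global and smooth and obeys \eqref{decay}. It coincides with $g$ by Lemma \ref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Case (i) is contained in Proposition \ref{small}. In case (ii), the maximal $H^k$ solution agrees with the entropy solution by Lemma \ref{stab}, so $\jp\sqrt\mu\,|g|\le C$. We also have $|B_0|+|\diverg B_1|\le C\jp^2\sqrt\mu$. For $q\ge2$ it follows that
$$
\frac1q\dt\iint|g|^q\le\iint\big(-W+C\jp^2\sqrt\mu\,|g|\big)|g|^q\le C\iint|g|^q,
$$
with $C$ independent of $q$. Thus $\norm{g(t)}_{L^\infty}\le e^{Ct}\norm{g_0}_{L^\infty}$, and the solution is global by the last statement of Lemma \ref{local}. The decay follows from Theorem \ref{th1}.
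\end{proof}

\section{Formation of singularities and proof of Theorem \ref{th3}}\label{secblow}

Let $\sigma=1$. We use the unknown $u=1+2\kappa f$, and put $u_\infty=1+2\kappa f_\infty$ and $c_*=u_\infty(e_1)$. We consider solutions independent of $x_2,\dots,x_d$. In this section $x=x_1-c_*t\in\T$ and $y=p-e_1$. For both signs of $\kappa$, \eqref{model} becomes
\begin{equation}\label{ueq}
\partial_tu+(p_1u-c_*)\,\partial_xu=\mathcal N(u):=\Delta_pu+u\,p\cdot\nabla_pu+\tfrac d2(u^2-1).
\end{equation}
We shift time so that $-s_0\le t<0$, and write $s=-t$.

Near $p=e_1$ the function $p_1u-c_*$ solves a Burgers equation with transverse viscosity and lower order terms. For $\partial_tu+u\partial_xu=\partial_y^2u$, Collot, Ghoul and Masmoudi \cite{CGM} constructed singular solutions which are odd in $x$, and our anisotropic profile is modeled on theirs. Equation \eqref{ueq} has no such symmetry, and the shear in $p$ which makes it hypoelliptic must be suppressed by the choice of the data. For this we use the topological shooting method of \cite{BrKu,MeZa}, together with the damping of high derivatives exploited in \cite{BSV,OhPa}.

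Define $U(t,x,y)$ by
$$
x=-(s+|y|^4)\,U-U^3,\qquad\text{and let}\qquad\rho_0=s+|y|^4+3U^2 .
$$
Then
\begin{equation}\label{burgers}
\partial_tU+U\partial_xU=0,\qquad\partial_xU=-1/\rho_0,\qquad(\partial_t+U\partial_x)\rho_0=-1 .
\end{equation}
If $s,x,y$ are given the degrees $1,\frac32,\frac14$, then $U$ and $\rho_0$ are homogeneous of degrees $\frac12$ and $1$. Both are smooth on $\{s\ge0\}$ away from the origin, and $\rho_0>0$ there. For a multi-index $\beta=(i,l)\in\N_0\times\N_0^d$ we write $\partial^\beta=\partial_x^i\partial_p^l$ and
$$
[\beta]=\frac{3i}2+\frac{|l|}4,\qquad\{\beta\}=\frac i2+\frac{|l|}4 .
$$

Fix a small $r\le1/10$ and let $\Omega_n=\{|x|\le nr^3,\ |y|\le nr\}$. Let $\zeta=\zeta_0(x/r^3,y/r)$ be a cut-off with values in $[0,1]$, equal to $1$ on $\Omega_2$ and supported in $\Omega_3$. Let $\zeta_1\in C_c^\infty(\{|p|<1/2\})$ have integral $1$. For a constant $|\mathfrak m|\le1$, which only serves to adjust the mass, we define
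$$
\bar u=u_\infty+\zeta\Big(\frac{c_*+U}{p_1}-u_\infty\Big)+\mathfrak m\,\zeta_1(p),\qquad b=p_1\bar u-c_*,\qquad\rho=\zeta\rho_0+1-\zeta,
$$
and the error $E=\mathcal N(\bar u)-\partial_t\bar u-b\,\partial_x\bar u$. Constants may now depend on $r$, but not on $s_0\le1$ or $\mathfrak m$.

We have $s\le\rho\le C$, and $\rho\ge c$ outside $\Omega_1$. On $\Omega_2$ we have $b=U$, $\rho=\rho_0$ and $E=\mathcal N(\bar u)$. For $|p|\ge2$ we have $\bar u=u_\infty$, $\rho=1$ and $E=0$. Since $\nabla_yU$ and $\Delta_yU$ have degrees $\frac14$ and $0$, homogeneity gives
\begin{equation}\label{symb}
\begin{gathered}
|\partial^\gamma\rho|\le C\rho^{1-[\gamma]},\qquad|\partial^\gamma\bar u|+\jp|\partial^\gamma\nabla_p\bar u|+\jp|\partial^\gamma E|\le C\rho^{-[\gamma]},\\
|\partial^\gamma b|\le C\rho^{1/2-[\gamma]},\qquad|\partial^\gamma(p\bar u)|\le C\rho^{-[\gamma]},
\end{gathered}
\end{equation}
where the second line holds for $\gamma\ne0$. The remainder $w=u-\bar u$ solves
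\begin{equation}\label{weq}
\begin{aligned}
\partial_tw+\partial_x(bw)=H:={}&\Delta_pw-p_1w\,\partial_xw+u\,p\cdot\nabla_pw\\
&+w\,p\cdot\nabla_p\bar u+\tfrac d2(u+\bar u)w+E .
\end{aligned}
\end{equation}

On $\Omega_2$ we also use the Lagrangian coordinates $z=(U,y)$, in which we regard $Y=\rho w$ as a function of $(t,z)$. By \eqref{burgers},
\begin{equation}\label{lagr}
\partial_tY|_{z}=\rho H .
\end{equation}
The coordinate fields $\partial_U=-\rho\,\partial_x$ and $\partial_{y_n}|_U=\partial_{y_n}-4|y|^2y_nU\partial_x$ lower the degree by $\frac12$ and $\frac14$, and the inverse relations are homogeneous as well. Hence, for any function $\phi$, any exponent $\lambda$ and up to any fixed order, the bounds $|\partial^\beta\phi|\le C\rho^{\lambda-[\beta]}$ are equivalent to the bounds $|\partial_z^\beta\phi|\le C\rho^{\lambda-\{\beta\}}$, with comparable constants.

The unstable modes are finitely many Taylor coefficients of $Y$. Let $\mathcal B=\{\beta:\{\beta\}\le3/2\}$ and
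$$
q_\beta(t)=s^{\{\beta\}-13/8}\,\partial_z^\beta Y(t,0),\qquad\beta\in\mathcal B .
$$
Put $\eta=s_0^{1/16}$. For $q^0\in\R^{\mathcal B}$ with $|q^0|\le\eta$ we prescribe
\begin{equation}\label{data}
w(-s_0)=\frac\zeta\rho\sum_{\beta\in\mathcal B}q^0_\beta\,s_0^{13/8-\{\beta\}}\,\frac{z^\beta}{\beta!},
\end{equation}
so that $q(-s_0)=q^0$. We choose $\mathfrak m$, as a continuous function of $q^0$, so that $u(-s_0)-u_\infty$ has integral zero. Then $|\mathfrak m|\le1$ if $r$ and then $s_0$ are small. Lemma \ref{local} provides a solution with $g$ in every $H^k$, for as long as $\norm g_{W^{1,\infty}}$ stays bounded. We shall propagate the bounds
\begin{equation}\label{boot}
|\partial^\beta w|\le\omega_\beta:=\rho^{5/8-[\beta]}\jp^{-1},\qquad|\beta|\le9 .
\end{equation}
By homogeneity, the data \eqref{data} satisfy $|\partial^\beta w(-s_0)|\le C\eta\,\omega_\beta$.

\begin{lemma}\label{improve}
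Let $s_0$ be small. Suppose that \eqref{boot} and $|q|\le\eta$ hold on $[-s_0,t_1]$, where $t_1<0$. Then on this interval $|\partial^\beta w|\le C\eta\,\omega_\beta$ for $|\beta|\le9$, and
\begin{equation}\label{ode}
s\,\dot q_\beta=\big(\tfrac{13}8-\{\beta\}\big)q_\beta+O(s^{1/8}),\qquad\beta\in\mathcal B,
\end{equation}
with constants independent of $t_1$ and $q^0$.
\end{lemma}

\begin{proof}
\emph{Step 1: low derivatives near the singularity.} By \eqref{symb} and \eqref{boot}, we have $|\partial^\beta H|\le C\rho^{-1/4-[\beta]}$ on $\Omega_2$ for $|\beta|\le7$, the worst term being $w\partial_xw$. Thus \eqref{lagr} gives
\begin{equation}\label{Yt}
|\partial_t\partial_z^\beta Y|\le C\rho^{3/4-\{\beta\}}\le Cs^{-7/8}\rho^{13/8-\{\beta\}},\qquad|\beta|\le7 .
\end{equation}
At $z=0$, where $\rho=s$, this is \eqref{ode}. We claim that
\begin{equation}\label{Ybound}
|\partial_z^\beta Y|\le C\eta\,\rho^{13/8-\{\beta\}}\quad\text{on }\Omega_1,\qquad|\beta|\le7 .
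\end{equation}

Let first $\beta\notin\mathcal B$. Then $\{\beta\}\ge7/4$, and $\partial_z^\beta Y$ vanishes initially on $\Omega_2$. A point of $\Omega_1$, followed backwards in time with $z$ fixed, stays in $\Omega_2$ if $s_0$ is small, and $\rho$ increases along the way. The exponent $13/8-\{\beta\}$ is negative and $\int_0^{s_0}s^{-7/8}\ud s=8\eta^2$. So integrating \eqref{Yt} gives \eqref{Ybound}.

For $\beta\in\mathcal B$ we have $|\beta|\le6$ and $\lambda:=13/8-\{\beta\}\ge1/8$. We argue by descending induction on $|\beta|$. At the origin, $|\partial_z^\beta Y|\le\eta s^\lambda\le\eta\rho(z)^\lambda$. Join $0$ to $z$ by the path $z_\xi=(\xi^{1/2}U,\xi^{1/4}y)$, $0\le\xi\le1$. It stays in $\Omega_1$, and $\rho(z_\xi)\le\rho(z)$. Its components satisfy $U_\xi^2+|y_\xi|^4\le\min(\rho(z_\xi),\xi\rho(z))$. By the bounds of order $|\beta|+1$,
$$
\Big|\frac{\rm d}{{\rm d}\xi}\partial_z^\beta Y(z_\xi)\Big|\le\frac{C\eta}\xi\Big(|U_\xi|\,\rho(z_\xi)^{\lambda-1/2}+|y_\xi|\,\rho(z_\xi)^{\lambda-1/4}\Big)\le C\eta\,\xi^{-7/8}\rho(z)^\lambda .
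$$
Integration in $\xi$ completes the proof of \eqref{Ybound}. Returning to $w=Y/\rho$, we get
\begin{equation}\label{core}
|\partial^\beta w|\le C\eta\,\omega_\beta\quad\text{on }\Omega_1,\qquad|\beta|\le7 .
\end{equation}

\emph{Step 2: maximum principle.} Write $\gamma\prec\beta$ if $|\gamma|<|\beta|$, or if $|\gamma|=|\beta|$ and $\gamma$ contains fewer derivatives in $p$. Let $\beta=(i,l)$ with $|\beta|\le9$, and assume inductively that $|\partial^\gamma w|\le C\eta\,\omega_\gamma$ everywhere for all $\gamma\prec\beta$. Define
$$
\mathcal L=\partial_t+(p_1u-c_*)\partial_x-u\,p\cdot\nabla_p-\Delta_p,\qquad\mathcal L_\beta=\mathcal L+(i+1)\,\partial_xb .
$$
Apply $\partial^\beta$ to \eqref{weq}. Apart from $b\,\partial_x\partial^\beta w$ and $(i+1)\partial_xb\,\partial^\beta w$, every term of $\partial^\beta\partial_x(bw)$ contains a factor $\partial^\gamma w$ with $\gamma\prec\beta$, and is $O(\eta\rho^{-1}\omega_\beta)$ by \eqref{symb}. The terms of $\partial^\beta H$ with more than $|\beta|$ derivatives on one factor $w$ are included in $\mathcal L$. The others are $O(\rho^{-7/8}\omega_\beta)$ by \eqref{symb} and \eqref{boot}. Hence
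\begin{equation}\label{sub}
|\mathcal L_\beta\,\partial^\beta w|\le C\big(\eta\rho^{-1}+\rho^{-7/8}\big)\omega_\beta .
\end{equation}

On $\Omega_1$, \eqref{burgers} gives
$$
\big(\partial_t+b\,\partial_x+(i+1)\partial_xb\big)\omega_\beta=\frac{[\beta]-\frac58-(i+1)}\rho\,\omega_\beta=\frac{\{\beta\}-\frac{13}8}\rho\,\omega_\beta .
$$
The remaining terms of $\mathcal L_\beta\omega_\beta$ are $O(\rho^{-7/8}\omega_\beta)$. If $|\beta|\ge8$, then $\{\beta\}-13/8\ge3/8$. Outside $\Omega_1$ we have $\rho\ge c$ and $|\mathcal L_\beta\omega_\beta|\le C\omega_\beta$. Consequently
\begin{equation}\label{super}
\mathcal L_\beta\,\omega_\beta\ge\big(\tfrac14\rho^{-1}-C\rho^{-7/8}\big)\omega_\beta
\end{equation}
on $\mathcal D_\beta$, where $\mathcal D_\beta=\T\times\R^d$ if $|\beta|\ge8$ and $\mathcal D_\beta$ is the complement of $\Omega_1$ otherwise.

Let $\Gamma(t)=C_\beta\big(\eta+\int_{-s_0}^t|t'|^{-7/8}\ud t'\big)\le9C_\beta\eta$. We choose $C_\beta$ large, independently of $s_0$, and then $s_0$ so small that $\Gamma\le1$. Since $\rho\ge s$, \eqref{sub} and \eqref{super} give
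$$
\mathcal L_\beta\big(\Gamma\omega_\beta\pm\partial^\beta w\big)\ge0\quad\text{on }\mathcal D_\beta .
$$
The function in parentheses is nonnegative initially, and also on $\partial\mathcal D_\beta$ by \eqref{core}. It tends to zero as $|p|\to\infty$, and $\partial_xb$ is bounded on $[-s_0,t_1]$. The weak maximum principle yields $|\partial^\beta w|\le9C_\beta\eta\,\omega_\beta$ on $\mathcal D_\beta$. Together with \eqref{core}, this closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $|q^0|\le\eta$ let $t_*(q^0)\le0$ be the supremum of the times $t<0$ such that the solution exists on $[-s_0,t]$ and satisfies \eqref{boot} and $|q|\le\eta$ there. Suppose that $t_*(q^0)<0$ for all $q^0$.

We first check that the solution extends beyond $t_*$. On $[-s_0,t_*)$ we have $\rho\ge|t_*|$. Put $\tilde u=u-u_\infty$ and $\Sigma=(\tilde u^2+|\nabla_{x,p}\tilde u|^2)^{1/2}$. From \eqref{ueq},
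$$
\mathcal L\tilde u=\big(p\cdot\nabla_pu_\infty+\tfrac d2(u+u_\infty)\big)\tilde u .
$$
By \eqref{boot}, the coefficients of this equation have bounded first derivatives in $(x,p)$, and the zero order coefficient is bounded. Differentiating once, we get $\mathcal L\Sigma\le C\Sigma$ where $\Sigma>0$, with $C$ now depending on $t_*$. Since $u\to1$ uniformly as $|p|\to\infty$,
$$
\mathcal Le^{-|p|^2/3}=\big(\tfrac23u|p|^2-\tfrac49|p|^2+\tfrac{2d}3\big)e^{-|p|^2/3}\ge-Ce^{-|p|^2/3}.
$$
As $\Sigma$ has compact support initially, the maximum principle gives $\Sigma\le Ce^{-|p|^2/3}$. So $g$ is bounded in $W^{1,\infty}$, and the solution extends by Lemma \ref{local}.

By Lemma \ref{improve}, \eqref{boot} holds at $t_*$ with a factor $1/2$ if $s_0$ is small. It persists for a short time, because $g$ is continuous in every $H^k$. Therefore $|q(t_*)|=\eta$. Whenever $|q|=\eta$ on $[-s_0,t_*]$, \eqref{ode} gives
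$$
\frac s2\,\dt|q|^2\ge\frac{\eta^2}8-C\eta^3>0 .
$$
So $t_*$ is the first time at which $q$ meets the sphere of radius $\eta$, and the crossing is transversal. By continuous dependence on the data, the map $q^0\mapsto q(t_*(q^0))$ is continuous from the closed ball to its boundary, and it is the identity on the boundary. This contradicts Brouwer's theorem.

Hence $t_*(q^0)=0$ for some $q^0$. For this solution, \eqref{burgers} and \eqref{boot} give
$$
\partial_xu(t,0,e_1)=-s^{-1}+O(s^{-7/8}).
$$
As $u=1+2\kappa f$, this is the asserted blow-up, with $T=s_0$.

It remains to estimate the data. In the following bounds $C$ is independent of $r$. From the equation defining $U$ we have $|U|\le|x|^{1/3}$, $|U(x)-U(x')|\le C|x-x'|^{1/3}$ and $|\nabla_yU|\le C|y|$. Thus $(c_*+U)/p_1-u_\infty$ is $O(r)$ on $\Omega_3$ and bounded in $C^{1/3}$, while $\norm\zeta_{C^{1/3}}\le C/r$. Their product is therefore $O(r)$ in $L^\infty$ and bounded in $C^{1/3}$, hence $O(r^{1-3\alpha})$ in $C^\alpha$.

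Next, $\rho_0\ge c|x|^{2/3}$ implies $|\partial_xw(-s_0)|\le C_r\eta|x|^{-7/12}$, and $|w(-s_0)|+|\nabla_pw(-s_0)|\le C_r\eta$. So $\norm{w(-s_0)}_{C^{1/3}}\le C_r\eta$, and $|\mathfrak m|\le Cr+C_r\eta$. Choosing first $r$ and then $s_0$ small, we make $\norm{f_0-f_\infty}_{C^\alpha}$ and $T$ as small as we wish. Since $f_0=f_\infty$ for $|p|\ge2$, we can also ensure that $0\le f_0\le\M_{\theta_0}$ for a fixed $\theta_0$ slightly below $\theta$. Thus $f_0$ is admissible.
\end{proof}

\end{document}
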